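\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}

\title{Kelly-Strategyproofness and Absolute Majorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Bullinger, and Lederer proved that, when preferences may contain ties, every non-imposing and Kelly-strategyproof social choice function (SCF) sometimes selects a Condorcet loser. They asked whether this remains true for alternatives that a majority ranks last, and how small the decisive groups of a Pareto-optimal, strategyproof SCF can be. We answer both questions. \emph{(i)} For $m\geq3$ alternatives and $n\geq4$ voters, a non-imposing, strategyproof SCF can avoid all Condorcet losers that lose every comparison to at least $\theta$ voters if and only if $\theta>n/2$. In fact, strategyproofness is compatible with the Smith criterion for absolute majorities, so the suggested strengthening is false for all $m$ and $n$. \emph{(ii)} There is an anonymous, neutral, Pareto-optimal, and strategyproof SCF that uniquely selects every absolute Condorcet winner. More generally, the families of decisive groups of Pareto-optimal, strategyproof SCFs are exactly the proper simple games. \emph{(iii)} The suggested strengthening becomes true under Pareto-optimality: if $m\geq5$, every Pareto-optimal, strategyproof SCF sometimes selects an alternative that $\lfloor4n/7\rfloor$ voters rank uniquely last.
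\end{abstract}

\section{Introduction}

By the theorem of \citet{Gib73} and \citet{Sat75}, a single-valued voting rule with at least three possible outcomes is either dictatorial or manipulable. One way out is to allow sets of winners and to compare them cautiously. Following \citet{Kel77}, a voter prefers one set to another only if each member of the first is at least as good as each member of the second. For strict preferences, the resulting notion of strategyproofness is met by several Condorcet extensions, including the top cycle and the bipartisan set \citep{Bra15}.

Once voters may report ties, the known results are mostly negative. The Pareto rule remains strategyproof \citep{Fel79}, but no Condorcet extension does \citep{Bra15}, and neither does any Pareto-optimal rule that depends only on majority margins \citep{BSS22}. \citet{BL25} obtain further impossibilities for a stronger notion of strategyproofness. The work closest to ours is that of \citet{BBL22}, henceforth BBL. They show that rank-based and support-based social choice functions (SCFs) cannot be Pareto-optimal and strategyproof unless each voter can force one of his favorites into the choice set. Their Theorem~3 needs no such structural assumption: for $m\geq3$ alternatives and $n\geq4$ voters, each non-imposing, strategyproof SCF selects a Condorcet loser in some profile.

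BBL raise two questions about the reach of these results. The first is whether their Theorem~3 holds if one only excludes alternatives that a majority ranks uniquely last. Their computer search found such SCFs for $m\leq3$ and $n\leq6$, but they suggest that larger instances may be impossible (Remark~14). The second asks for the least $l$ such that, under each anonymous, Pareto-optimal, and strategyproof SCF, any $l$ like-minded voters can force a favorite into the choice set (Remark~10). Their results give $2\leq l\leq\lceil(n+1)/2\rceil$ for $n\geq3$. The lower bound comes from an SCF that lets $n-1$ voters overrule the last one. We are not aware of later progress on either question.

We show that the dividing line runs between \emph{relative} majorities, which ignore indifferent voters, and \emph{absolute} majorities, which consist of more than half of all voters. Theorem~\ref{thm:smith} gives, for all $m$ and $n$, a strategyproof SCF that satisfies the criterion of \citet{Smi73} for absolute majorities. This answers the first question in the negative and turns BBL's impossibility into an exact threshold result (Theorem~\ref{thm:threshold}). Theorem~\ref{thm:pareto} gives a Pareto-optimal, strategyproof SCF that uniquely selects absolute Condorcet winners. Hence $\lfloor n/2\rfloor+1$ voters can be decisive, which is optimal under anonymity, and the answer to the second question is $l=\lceil n/2\rceil$. Both constructions work for every proper simple game in place of majority rule.

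One would like a single SCF with all of these properties. Theorem~\ref{thm:imp} shows that there is none if $m\geq5$ and $n\geq13$. Thus the strengthening suggested by BBL, although false as stated, is true when non-imposition is replaced with Pareto-optimality. It then holds even for supermajorities of up to $4n/7$ voters.

Both SCFs rest on one idea. If a voter could remove an alternative he dislikes by breaking ties among better alternatives, we let the SCF break these ties on his behalf. Such hypothetical tie-breaking can enable further eliminations, so it has to be nested. The main difficulty is to show that the nested eliminations never conflict. Lemma~\ref{lem:key} derives this from the fact that any two majorities intersect.

\section{The Model}

We use the framework of BBL. There are a set $N$ of $n\geq1$ voters and a set $A$ of $m\geq2$ alternatives. A \emph{profile} $R$ assigns to each voter $i$ a complete and transitive relation $\succsim_i$ on $A$, with strict part $\succ_i$ and indifference part $\sim_i$. His sets of best and worst alternatives are $T_i(R)$ and $B_i(R)$. We write a preference relation as a list of indifference classes, in which $*$ is the possibly empty class of all unlisted alternatives. For example, $\{a,b\},*,c$ ranks $a$ and $b$ jointly first and $c$ uniquely last. An \emph{SCF} $f$ maps each profile to a non-empty subset of $A$.

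\subsection{Axioms for Social Choice Functions}

An SCF is \emph{anonymous} if it is invariant under renaming voters, and \emph{neutral} if it commutes with renaming alternatives. It is \emph{non-imposing} if each singleton is the choice set of some profile. We say that $x$ \emph{weakly dominates} $y$ if $x\succsim_i y$ for all $i\in N$, and that $x$ \emph{Pareto-dominates} $y$ if, in addition, one of these preferences is strict. Alternatives that are not Pareto-dominated are \emph{Pareto-optimal}, and so is an SCF that selects only such alternatives.

Let $s_{xy}$ be the number of voters with $x\succ_i y$. For $\theta\in\{1,\dots,n\}$, we call $y$ a \emph{$\theta$-loser} if $s_{xy}>s_{yx}$ and $s_{xy}\geq\theta$ for all $x\neq y$. The $1$-losers are the Condorcet losers. An SCF has the \emph{$\theta$-loser property} if it never selects a $\theta$-loser. It has the \emph{$q$-bottom property} if it never selects an alternative that at least $q$ voters rank uniquely last. The first question of BBL concerns $q=\lfloor n/2\rfloor+1$.

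A \emph{proper simple game} is a non-empty family $\W$ of non-empty groups of voters that is closed under supersets and in which any two groups intersect. Its members are called \emph{winning}. The \emph{majority game} consists of the groups with more than $n/2$ voters. We say that $x$ \emph{beats} $y$ if $\{i\colon x\succ_i y\}\in\W$. A non-empty set $D\subseteq A$ is \emph{dominant} if each $x\in D$ beats each $y\notin D$. An SCF satisfies the \emph{$\W$-Smith criterion} if $f(R)\subseteq D$ for every dominant set $D$. It is \emph{$\W$-Condorcet-consistent} if this holds for dominant singletons. For the majority game we speak of the \emph{absolute} Smith criterion and of \emph{absolute} Condorcet winners.

\subsection{Strategyproofness}

For $X,Y\subseteq A$, we write $Y\succsim_i X$ if $y\succsim_i x$ for all $y\in Y$ and $x\in X$. In such expressions we identify an alternative with its singleton. Voter $i$ \emph{manipulates} $f$ at $R$ via $R'$ if the two profiles differ only in his preferences, $f(R')\succsim_i f(R)$, and $y\succ_i x$ for some $y\in f(R')$ and $x\in f(R)$. Here $\succsim_i$ is his relation in $R$. An SCF is \emph{strategyproof} if no voter can manipulate it.

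Our negative results use two immediate consequences of strategyproofness that were singled out by BBL. If $R$ and $R'$ differ only for voter $i$, then:
\begin{itemize}
\item[(SP1)] $f(R)\subseteq B_i(R)$ implies $f(R')\subseteq B_i(R)$;
\item[(SP2)] $f(R)\subseteq T_i(R')$ implies $f(R')\subseteq T_i(R')$.
\end{itemize}
When we apply these to a group, its members change their preferences one at a time.

\subsection{Decisive, Nominating, and Vetoing Groups of Voters}

Consider the profiles in which all members of a non-empty group $I$ report the same relation, and let $i\in I$. The group is \emph{decisive} if $f(R)\subseteq T_i(R)$ in all these profiles, and \emph{nominating} if $f(R)\cap T_i(R)\neq\emptyset$ in all of them. It is \emph{vetoing} if an alternative that it ranks uniquely last is never selected. We use Lemmas~1 and~2 of BBL.
\begin{itemize}
\item[(L1)] Let $f$ be Pareto-optimal and strategyproof, $m\geq3$, and $\emptyset\neq I\subsetneq N$. Then $I$ fails to be nominating if and only if $N\setminus I$ is decisive.
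\item[(L2)] Let $f$ be non-imposing and strategyproof. Then a group is vetoing if and only if it is decisive.
\end{itemize}

\subsection{Refutations}

Fix a proper simple game $\W$. Our SCFs discard an alternative when there is a certificate against it, which we call a refutation. For motivation, take the majority game and the profile
\[
1\colon \{a,b\},c\qquad\quad 2\colon a,c,b\qquad\quad 3\colon c,b,a.
\]
The only dominant set is $\{a,b,c\}$. However, voter~1 can make $a$ the absolute Condorcet winner by reporting $a,b,c$. An SCF that respects such winners must therefore discard $c$. To this end, it should count voter~1 in favor of $a$ against $b$ as long as the aim is to get rid of $c$.

A \emph{tree} is a finite rooted tree in which each inner node has a left and a right child, labeled as follows. Each node $\nu$ has an \emph{agenda} $A_\nu\subseteq A$ and a \emph{target} $t_\nu\in A_\nu$. If $\nu$ has left child $\lambda$ and right child $\rho$, then
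\[
A_\lambda=A_\nu,\qquad A_\rho=A_\nu\setminus\{t_\lambda\},\qquad t_\rho=t_\nu .
\]
So the left subtree removes an auxiliary alternative $t_\lambda\neq t_\nu$, and the right subtree continues with the original target. Each leaf $\ell$ has a non-empty set $K_\ell\subseteq A$ of \emph{anchors}. For an inner node $\nu$, we let $K_\nu$ be the union of the anchor sets of the leaves below $\nu$. The anchors of the tree are those of its root. The \emph{path} to a node includes the root and the node itself.

Given a profile, voter $j$ \emph{waives} an alternative $v$ at a leaf $\ell$ if some node $\nu$ on the path to $\ell$ satisfies
\begin{equation}\label{eq:waive}
K_\nu\succsim_j v\succ_j t_\nu .
\end{equation}
We call $\nu$ a \emph{witness}. Note that \eqref{eq:waive} implies $K_\ell\succsim_j v$. An anchor $x\in K_\ell$ \emph{defeats} $v$ at $\ell$ if
\[
\{j\in N\colon x\succ_j v\text{ or $j$ waives $v$ at }\ell\}\in\W .
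\]
We use two kinds of refutations. A tree is
\begin{itemize}
\item a \emph{set refutation} if, at each leaf $\ell$, we have $K_\ell\subseteq A_\ell\setminus\{t_\ell\}$ and each anchor defeats each alternative in $A_\ell\setminus K_\ell$;
\item a \emph{point refutation} if each leaf $\ell$ has a single anchor, which need not lie in $A_\ell$, and this anchor defeats each alternative in $A_\ell$ (including itself, if it lies in $A_\ell$).
\end{itemize}
If the root has agenda $B$ and target $w$, the tree is a refutation \emph{of $w$ from $B$}. In the example, a single leaf with anchor $a$ is a refutation of $c$ from $A$ of both kinds.

Waivers persist when anchor sets shrink and when nodes are added to a path. In particular, refutations can be combined. Let $\T_1,\dots,\T_{r+1}$ be trees with distinct targets $v_1,\dots,v_{r+1}$, where $\T_p$ has root agenda $B\setminus\{v_1,\dots,v_{p-1}\}$. Their \emph{chain} is $\T_1$ if $r=0$. Otherwise it has a root with agenda $B$ and target $v_{r+1}$, left subtree $\T_1$, and the chain of $\T_2,\dots,\T_{r+1}$ as right subtree. A chain of refutations of one kind is a refutation of that kind.

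\section{Results}

We begin with three lemmas that apply to both kinds of refutations. The first says that two leaves can be in conflict only if some voter makes the same concession to both. It is the only step of the constructions that uses that winning groups intersect.

\begin{lemma}\label{lem:key}
Let $\T$ and $\T'$ be refutations from $A$ of the same kind, for profiles $R$ and $R'$, with anchor sets $K$ and $K'$. Let $\Delta$ be the set of voters whose preferences differ in the two profiles, and suppose that $K'\succsim_i K$ in $R$ for all $i\in\Delta$. Let $\ell$ be a leaf of $\T$ and $\ell'$ a leaf of $\T'$. For set refutations, assume that $K_\ell\cap K_{\ell'}=\emptyset$. Then
\begin{itemize}
\item[(a)] some voter outside $\Delta$ waives the same alternative at $\ell$ and at $\ell'$, or
\item[(b)] some voter in $\Delta$ waives an alternative at $\ell$.
\end{itemize}
\end{lemma}

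\begin{proof}
Number the leaves of each tree from left to right. We use induction on the sum of the numbers of $\ell$ and $\ell'$. All preferences below refer to $R$.

\medskip\noindent\textbf{Case 1: $K_{\ell'}\cap A_\ell=\emptyset$.}
The root agenda contains $K_{\ell'}$, and one alternative leaves the agenda at each step to a right child. Hence the path to $\ell$ passes from some node $\nu$ to its right child, where $A_\nu\cap K_{\ell'}=\{u\}$ and $u$ is the target of the left child $\lambda$ of $\nu$. Let $\ell^-$ be the rightmost leaf in the subtree rooted at $\lambda$. It lies to the left of $\ell$, and its path consists of the path to $\nu$ followed by nodes with target $u$. For set refutations, $K_{\ell^-}\subseteq A_\nu\setminus\{u\}$ is disjoint from $K_{\ell'}$.

By induction, (a) or (b) holds for $\ell^-$ and $\ell'$. Let $j$ be the voter concerned, $v$ the alternative he waives, and $\mu$ a witness on the path to $\ell^-$. We claim that $u\succsim_j v$. In case (a), this holds because $j$ waives $v$ at $\ell'$ and $u\in K_{\ell'}$. In case (b), it holds because $u\succsim_j K_\mu\succsim_j v$. Since $v\succ_j t_\mu$, we get $t_\mu\neq u$. So $\mu$ lies on the path to $\nu$ and thus on the path to $\ell$. Therefore $j$ also waives $v$ at $\ell$.

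\medskip\noindent\textbf{Case 2: $K_\ell\cap A_{\ell'}=\emptyset$.}
The same construction in $\T'$ yields a leaf $\ell^-$ to the left of $\ell'$ such that the induction hypothesis applies to $\ell$ and $\ell^-$. If it gives (b), we are done. If it gives (a), the argument of Case~1 shows that the waiver at $\ell^-$ also holds at $\ell'$.

\medskip\noindent\textbf{Case 3: there are $x\in K_\ell\cap A_{\ell'}$ and $u\in K_{\ell'}\cap A_\ell$.}
For both kinds of refutations, $x$ defeats $u$ at $\ell$ and $u$ defeats $x$ at $\ell'$. Let $j$ belong to both of the corresponding winning groups. If $j\in\Delta$, then $u\succsim_j x$, so $j$ waives $u$ at $\ell$ and (b) holds. Otherwise, membership in the two groups gives $x\succsim_j u$ and $u\succsim_j x$. Neither preference is strict, so $j$ waives $u$ at $\ell$ and $x$ at $\ell'$. As $x\sim_j u$, he also waives $u$ at $\ell'$, and (a) holds.
\end{proof}

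The second lemma moves refutations between agendas. Given $Y\subseteq A$, call a leaf \emph{$Y$-relevant} if all targets on its path lie in $Y$.

\begin{lemma}\label{lem:transfer}
Fix a profile.
\begin{itemize}
\item[(i)] Let $\T$ be a point refutation of $w$ from $B$. Let $Y\subseteq A$ and $\varphi\colon Y\to B$ be such that $\varphi(v)$ weakly dominates $v$ for all $v\in Y$. Then each $w'\in\varphi^{-1}(w)$ has a point refutation from $Y$ whose anchors are anchors of $\T$.
\item[(ii)] Let $\T$ be a set refutation of $w$ from $B$, and let $w\in Y\subseteq B$. If each $Y$-relevant leaf has an anchor in $Y$, then $w$ has a set refutation from $Y$ whose anchors are anchors of $\T$.
\item[(iii)] Suppose that $w$ has a refutation from $Y$ and that each $v\notin Y$ has a refutation of the same kind from $A$. For set refutations, assume that the latter have all their anchors in $Y$. Then $w$ has a refutation of this kind from $A$.
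\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) and (ii) together. In (ii), let $\varphi$ be the inclusion map and $w'=w$. For a node $\nu$ of $\T$, a set $Z\subseteq Y$ with $\varphi(Z)\subseteq A_\nu$, and $z\in Z$ with $\varphi(z)=t_\nu$, we recursively define a tree $\T(\nu,Z,z)$ with root agenda $Z$ and target $z$.

If $\nu$ is a leaf, this tree is a single leaf. Its anchor set is $K_\nu$ in (i) and $K_\nu\cap Y$ in (ii). If $\nu$ has children $\lambda$ and $\rho$, let $v_1,\dots,v_r$ be the elements of $Z$ that $\varphi$ maps to $t_\lambda$, where $r\geq0$. None of them is $z$. We let $\T(\nu,Z,z)$ be the chain of the trees $\T(\lambda,Z\setminus\{v_1,\dots,v_{p-1}\},v_p)$ for $p=1,\dots,r$, followed by $\T(\rho,Z\setminus\{v_1,\dots,v_r\},z)$.

Apply this to the root of $\T$, the set $Y$, and $w'$. Each leaf $\hat\ell$ of the new tree is a copy of a leaf $\ell$ of $\T$, and $\varphi(A_{\hat\ell})\subseteq A_\ell$. In (ii), $\ell$ is $Y$-relevant and $A_{\hat\ell}=A_\ell\cap Y$, so $K_{\hat\ell}$ is a non-empty subset of $A_{\hat\ell}\setminus\{t_{\hat\ell}\}$. Moreover, for each node $\nu$ on the path to $\ell$ there is a node $\hat\nu$ on the path to $\hat\ell$ with $K_{\hat\nu}\subseteq K_\nu$ and $\varphi(t_{\hat\nu})=t_\nu$.

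It remains to check that $x\in K_{\hat\ell}$ defeats $v\in A_{\hat\ell}$ at $\hat\ell$ whenever it defeats $\varphi(v)$ at $\ell$. Let $j$ be a voter counted in the latter defeat. Then $x\succsim_j\varphi(v)\succsim_j v$. If $x\succ_j v$, he is counted at $\hat\ell$. Otherwise $x\sim_j\varphi(v)\sim_j v$, so he waives $\varphi(v)$ at $\ell$ with some witness $\nu$. Then $K_{\hat\nu}\succsim_j v\succ_j t_\nu\succsim_j t_{\hat\nu}$, so he waives $v$ at $\hat\ell$.

For (iii), let $A\setminus Y=\{v_1,\dots,v_r\}$. By (i) or (ii), $v_p$ has a refutation from $A\setminus\{v_1,\dots,v_{p-1}\}$. Take the chain of these refutations and the refutation of $w$ from $Y$.
\end{proof}

The third lemma is the source of strategyproofness.

\begin{lemma}\label{lem:voter}
Let $R$ and $R'$ differ only for voter $i$, and let $Y\succsim_i X$ in $R$.
\begin{itemize}
\item[(i)] A refutation from $Y$ for $R$ with anchors in $X$ is also a refutation for $R'$.
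\item[(ii)] Suppose that $y\succ_i w$ in $R$ for all $y\in Y$. Then a refutation of $w$ from $X$ for $R'$ with anchors in $Y$ is also a refutation for $R$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), voter $i$ does not strictly prefer any anchor to any element of an agenda. In particular, he waives nothing. So he is counted in no defeat in $R$, and his report is irrelevant. In (ii), let $x$ be an anchor and $v\in X$. Either $x\succ_i v$, or $Y\succsim_i v\sim_i x\succ_i w$. In the latter case $i$ waives $v$ at every leaf, with the root as witness. So he is counted in every defeat in $R$.
\end{proof}

\subsection{Non-Imposing SCFs}

Let $g_\W(R)$ be the set of alternatives that have no set refutation from $A$ for $R$. We first show that discarded alternatives are never needed as anchors.

\begin{lemma}\label{lem:normal}
Each $w\notin g_\W(R)$ has a set refutation from $A$ whose anchors lie in $g_\W(R)$. In particular, $g_\W(R)\neq\emptyset$.
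\end{lemma}

\begin{proof}
Choose a set refutation $\T$ of $w$ from $A$ that lexicographically minimizes $(n_m,\dots,n_1)$, where $n_s$ is the number of leaves with $s$ anchors. Suppose that a leaf $\ell$ has an anchor $y\notin g_\W(R)$. Write $K=K_\ell$, and let $\T'$ be a set refutation of $y$ from $A$.

Each $K$-relevant leaf $\ell'$ of $\T'$ has an anchor in $K$. Otherwise, Lemma~\ref{lem:key} with $\Delta=\emptyset$ gives a voter $j$ who waives some $v$ at both $\ell$ and $\ell'$. Then $K\succsim_j v\succ_j t_\mu$ for a node $\mu$ on the path to $\ell'$, which is impossible as $t_\mu\in K$. By Lemma~\ref{lem:transfer}(ii), there is thus a set refutation $\mathcal S$ of $y$ from $K$. The anchor set of each of its leaves is a proper subset of $K$, because it omits the target of the leaf. In particular, $|K|\geq2$.

Replace $\ell$ with an inner node that has the same agenda and target. Its left subtree is $\mathcal S$, with $A_\ell\setminus K$ added to all agendas. Its right child is a leaf with anchor set $K\setminus\{y\}$. The anchor sets of the old nodes can only shrink. So the other leaves of $\T$ remain valid, and each waiver at $\ell$ holds at all new leaves. Since all new anchors lie in $K$, they defeat each alternative in $A_\ell\setminus K$. The only other defeats required at the new leaves are those of $\mathcal S$. We obtain a set refutation of $w$ in which $\ell$ has been replaced by leaves with fewer anchors. This contradicts the choice of $\T$.
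\end{proof}

\begin{theorem}\label{thm:smith}
For all $m$, $n$, and every proper simple game $\W$, the SCF $g_\W$ is strategyproof and satisfies the $\W$-Smith criterion. In particular, there is an anonymous, neutral, and strategyproof SCF that satisfies the absolute Smith criterion.
\end{theorem}

\begin{proof}
If $D$ is dominant and $w\notin D$, a single leaf with anchor set $D$ is a set refutation of $w$ from $A$. This proves the $\W$-Smith criterion. For the majority game, the definition of $g_\W$ is symmetric in the voters and in the alternatives.

Suppose that voter $i$ manipulates at $R$ via $R'$. Let $X=g_\W(R)$ and $Y=g_\W(R')$, so that $Y\succsim_i X$.

\medskip\noindent\textbf{Step 1: $Y\subseteq X$.}
Assume that $w\in Y\setminus X$. By Lemma~\ref{lem:normal}, there is a set refutation $\T$ of $w$ from $A$ for $R$ with anchors in $X$. We claim that each $Y$-relevant leaf $\ell$ of $\T$ has an anchor in $Y$.

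If not, pick $x\in K_\ell$. Since $x\notin Y$, it has a set refutation $\T'$ from $A$ for $R'$ with anchors in $Y$. Let $\ell'$ be the rightmost leaf of $\T'$. Then $K_\ell\cap K_{\ell'}=\emptyset$, and Lemma~\ref{lem:key} applies with $\Delta=\{i\}$. Outcome (b) is impossible, because all targets on the path to $\ell$ lie in $Y$, all anchors of $\T$ lie in $X$, and $Y\succsim_i X$. In outcome (a), a voter $j\neq i$ waives some $v$ at both leaves. The waiver at $\ell$ gives $x\succsim_j v$. The waiver at $\ell'$ gives $v\succ_j x$, since all targets on the path to $\ell'$ equal $x$. This contradiction proves the claim.

By Lemma~\ref{lem:transfer}(ii), $w$ has a set refutation from $Y$ for $R$ with anchors in $X$. By Lemma~\ref{lem:voter}(i), it is also a refutation for $R'$. Lemmas~\ref{lem:normal} and~\ref{lem:transfer}(iii) now give a set refutation of $w$ from $A$ for $R'$. This contradicts $w\in Y$.

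\medskip\noindent\textbf{Step 2: the manipulation fails.}
Since $Y\subseteq X$ and $Y\succsim_i X$, voter $i$ is indifferent between all elements of $Y$. As he manipulates, there is $w\in X$ with $y\succ_i w$ for all $y\in Y$. Then $w\notin Y$, so $w$ has a set refutation from $A$ for $R'$ with anchors in $Y\subseteq X$. By Lemma~\ref{lem:transfer}(ii), it has one from $X$ with anchors in $Y$. By Lemma~\ref{lem:voter}(ii), this is also a refutation for $R$. Lemmas~\ref{lem:normal} and~\ref{lem:transfer}(iii) then yield a set refutation of $w$ from $A$ for $R$. This contradicts $w\in X$.
\end{proof}

We can now say exactly which loser properties are attainable. Theorem~3 of BBL is the case $\theta=1$ of the next result. The new part is the possibility for $\theta>n/2$. The impossibility for $\theta\leq n/2$ is not stated by BBL but is implicit in their proofs. We give a condensed version of their argument that keeps track of the supports.

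\begin{theorem}\label{thm:threshold}
Let $m\geq3$ and $n\geq4$. There is a non-imposing, strategyproof SCF with the $\theta$-loser property if and only if $\theta>n/2$.
\end{theorem}

\begin{proof}
Let $\theta>n/2$, and let $\W$ be the majority game. If $y$ is a $\theta$-loser, then $A\setminus\{y\}$ is dominant. If all voters rank $x$ uniquely first, then $\{x\}$ is dominant. So $g_\W$ has the required properties.

Now let $\theta\leq h=\lfloor n/2\rfloor$, note that $h\geq2$, and suppose that $f$ has these properties. Each group of more than $n/2$ voters is vetoing and hence decisive by (L2). Together with (SP2), this gives:
\begin{itemize}
\item[(M)] If more than $n/2$ voters rank $x$ uniquely first, the choice set is $\{x\}$.
\end{itemize}
We also use the following observation.
\begin{itemize}
\item[(S)] Suppose that the choice set is $\{x\}$, that a voter with preferences $x,y,\dots$ swaps $x$ and $y$, and that $y$ is not selected afterwards. Then the choice set is still $\{x\}$.
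\end{itemize}
Indeed, he could otherwise manipulate by undoing the swap.

\medskip\noindent\textbf{Case 1: $n=2h+1$.}
Partition $N$ into $\{p\}$ and two groups $I$ and $J$ of size $h$. By (M), the profile
\[
I\colon a,*,c\qquad\quad p\colon a,c,*,b\qquad\quad J\colon *,\{a,c\}
\]
has choice set $\{a\}$. If $p$ swaps $a$ and $c$, then $c$ is a $\theta$-loser, with $s_{ac}=h$ and $s_{ca}=1$. By (S), the choice set remains $\{a\}$. Fix $r\in I$. Applying (SP2) to $I$ and then (SP1) to $J$ gives $f(Q)\subseteq\{a,c\}$ for
\[
Q\colon\qquad r\colon a,b,*,c\qquad I\setminus\{r\}\colon a,c,*,b\qquad p\colon c,a,*,b\qquad J\colon b,c,* .
\]
Let $Q'$ arise from $Q$ when $r$ reports $a,c,*,b$. In $Q'$, the alternative $b$ is a $\theta$-loser whatever $J$ reports. If $J$ reports $c,b,*$, the choice set is $\{c\}$ by (M). So $f(Q')=\{c\}$ by repeated use of (S). As $r$ cannot manipulate at $Q'$ via $Q$, we get $f(Q)=\{c\}$. But then $r$ manipulates at $Q$ by ranking $b$ uniquely first, which yields $\{b\}$ by (M).

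\medskip\noindent\textbf{Case 2: $n=2h$.}
We first prove two claims. They hold for all distinct $a,b,c$ and all assignments of voters to the roles, regardless of the reports of the $h-1$ voters who are not mentioned.

\emph{Claim 1: If $h$ voters rank $a$ uniquely first and another voter $p$ reports $\{a,c\},*,b$, the choice set is $\{a\}$.}
Let the $h$ voters report $a,*,c$, and let the unmentioned voters report $*,c,a$. By (M) and (SP2), the choice set is contained in $\{a,c\}$. Since $c$ is a $\theta$-loser, with $s_{ac}=h$ and $s_{ca}=h-1$, it is $\{a\}$. The claim follows from (SP2) and (SP1).

\emph{Claim 2: If $h-1$ voters rank $a$ uniquely first, $p$ reports $\{a,c\},*,b$, and $r$ reports $b,a,*$, the choice set is contained in $\{a,b\}$.}
Let the $h-1$ voters report $a,*,b$, and let the unmentioned voters report $*,\{a,b\}$. If $r$ reports $a,b,*$, the choice set is $\{a\}$ by Claim~1. After he swaps $a$ and $b$, the alternative $b$ is a $\theta$-loser, with $s_{ab}=h$ and $s_{ba}=1$. So the choice set remains $\{a\}$ by (S). The claim follows from (SP2) and (SP1).

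Now let $I$ and $J$ have size $h-1$ and consider
\[
p\colon \{a,c\},*,b\qquad I\colon a,c,*\qquad r\colon b,a,*\qquad J\colon c,*,a .
\]
By Claim~2, the choice set is contained in $\{a,b\}$. If $p$ instead reports $\{c,b\},*,a$, then Claim~2 with $(c,a,b)$ in place of $(a,b,c)$ confines the choice set to $\{a,c\}$. By (SP2), the displayed profile therefore has choice set $\{a\}$. By (SP1) and (SP2), the choice set is also $\{a\}$ when $I\cup\{p\}$ reports $a,b,*$ and $J\cup\{r\}$ reports $b,a,*$. Exchanging the roles of $a$ and $b$, and of these two groups, shows that the same profile has choice set $\{b\}$, a contradiction.
\end{proof}

\begin{remark}
An alternative that more than $n/2$ voters rank uniquely last lies outside a dominant set of the majority game. So Theorem~\ref{thm:smith} refutes the strengthening proposed in Remark~14 of BBL for all $m$ and $n$, even under anonymity and neutrality. The same SCF satisfies the mutual majority criterion: if a majority strictly prefers each element of a non-empty set $D$ to each other alternative, the choice set is contained in $D$.
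\end{remark}

\subsection{Pareto-Optimal SCFs}

To obtain Pareto-optimality, we switch to point refutations. Let $U(R)$ be the set of alternatives that have no point refutation from $A$ for $R$, and let $f_\W(R)$ be the set of Pareto-optimal alternatives in $U(R)$.

\begin{theorem}\label{thm:pareto}
For all $m$, $n$, and every proper simple game $\W$, the SCF $f_\W$ is strategyproof, Pareto-optimal, and $\W$-Condorcet-consistent, and its decisive groups are exactly the members of $\W$. In particular, there is an anonymous, neutral, Pareto-optimal, and strategyproof SCF that uniquely selects every absolute Condorcet winner.
\end{theorem}

\begin{proof}
All refutations in this proof are point refutations, and we write $f=f_\W$.

\medskip\noindent\textbf{Step 1: structure of $f(R)$.}
We show that $f(R)\neq\emptyset$ and that the following hold.
\begin{itemize}
\item[(P1)] Each $w\notin f(R)$ is Pareto-dominated by an element of $f(R)$ or has a refutation from $A$ with anchors in $f(R)$.
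\item[(P2)] No element of $f(R)$ has a refutation from $f(R)$.
\end{itemize}

First, each anchor $x$ of a refutation from $A$ lies in $U(R)$. Otherwise, apply Lemma~\ref{lem:key} with $\Delta=\emptyset$ to a leaf with anchor $x$ and to the rightmost leaf of a refutation of $x$ from $A$. A voter $j$ who waives $v$ at both leaves has $x\succsim_j v\succ_j x$, which is impossible.

Next, replace each anchor of a refutation with a Pareto-optimal alternative that weakly dominates it. This preserves all waivers and all strict preferences for anchors, so the result is again a refutation. Hence each $w\notin U(R)$ has a refutation from $A$ with anchors in $f(R)$. In particular, $f(R)\neq\emptyset$ if $U(R)\neq A$. If $U(R)=A$, then $f(R)$ consists of all Pareto-optimal alternatives and is also non-empty.

If $z$ weakly dominates $v$ and $z\notin U(R)$, then $v\notin U(R)$. This follows from Lemma~\ref{lem:transfer}(i) for the map that sends $v$ to $z$ and fixes all other alternatives. So each element of $U(R)\setminus f(R)$ is Pareto-dominated by an element of $f(R)$, and (P1) follows.

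For (P2), let $\varphi\colon U(R)\to f(R)$ fix $f(R)$ pointwise and send each other alternative to one that dominates it. By Lemma~\ref{lem:transfer}(i), a refutation of $w$ from $f(R)$ gives one from $U(R)$. By Lemma~\ref{lem:transfer}(iii), it then gives one from $A$, which is impossible for $w\in f(R)$.

\medskip\noindent\textbf{Step 2: strategyproofness.}
Suppose that voter $i$ manipulates at $R$ via $R'$, and let $X=f(R)$ and $Y=f(R')$. Then $Y\succsim_i X$.

First assume that $i$ strictly prefers some $w\in Y$ to all elements of $X$. Then $w\notin X$, and no element of $X$ Pareto-dominates $w$ in $R$. By (P1) and Lemma~\ref{lem:transfer}(i), $w$ has a refutation from $Y$ for $R$ with anchors in $X$. By Lemma~\ref{lem:voter}(i), this is also a refutation for $R'$, which contradicts (P2).

Otherwise, $i$ is indifferent between each element of $Y$ and his best elements of $X$. So there is $w\in X$ with $y\succ_i w$ for all $y\in Y$, and $w\notin Y$. If some $y\in Y$ Pareto-dominated $w$ in $R'$, it would also do so in $R$, contrary to $w\in X$. By (P1) and Lemma~\ref{lem:transfer}(i), $w$ thus has a refutation from $X$ for $R'$ with anchors in $Y$. By Lemma~\ref{lem:voter}(ii), this is also a refutation for $R$, which again contradicts (P2).

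\medskip\noindent\textbf{Step 3: the remaining properties.}
Pareto-optimality holds by definition, as do anonymity and neutrality for the majority game. Suppose that $x$ beats all other alternatives, and let $w\neq x$. A single leaf with anchor $x$ refutes $w$ from $A$; note that $x$ defeats itself because each voter with $x\succ_j w$ waives $x$. Hence $f(R)=\{x\}$.

Let $I\in\W$, and suppose that all members of $I$ rank $x$, but not $w$, among their best alternatives. Consider a single leaf with agenda $A$, target $w$, and anchor $x$. For each $v\in A$, each member of $I$ strictly prefers $x$ to $v$ or waives $v$. So $w\notin f(R)$, which shows that $I$ is decisive.

Finally, let $\emptyset\neq I\notin\W$, so that $I\neq N$. Let $I$ report $a,*$ and let $N\setminus I$ report $b,*$. At the rightmost leaf of a refutation of $b$, nobody waives $b$, so the anchor has to beat $b$. But only members of $I$ strictly prefer anything to $b$. Hence $b\in U(R)$. As $b$ is Pareto-optimal, it is selected, and $I$ is not decisive.
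\end{proof}

\begin{corollary}\label{cor:groups}
\begin{itemize}
\item[(i)] A family of groups is the family of decisive groups of some Pareto-optimal, strategyproof SCF if and only if it is a proper simple game.
\item[(ii)] Let $m\geq3$ and $n\geq2$. The least $l$ such that all groups of size $l$ are nominating for all anonymous, Pareto-optimal, and strategyproof SCFs is $\lceil n/2\rceil$.
\end{itemize}
\end{corollary}

\begin{proof}
Under Pareto-optimality, $N$ is decisive. Supersets of decisive groups are decisive, and two disjoint groups cannot both be decisive. Together with Theorem~\ref{thm:pareto}, this proves (i). Under anonymity, no group of size $\lfloor n/2\rfloor$ is decisive, so all groups of size $\lceil n/2\rceil$ are nominating by (L1). Smaller groups are not nominating for $f_\W$ when $\W$ is the majority game, because their complements are decisive.
\end{proof}

\begin{remark}
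The impossibility of strategyproof Condorcet extensions (\citealp[Theorem~2]{Bra15}; BBL, Remark~12) concerns winners by relative majorities. Theorem~\ref{thm:pareto} shows that it disappears for absolute majorities. It also shows that Theorems~1 and~2 of BBL depend heavily on their structural assumptions. Under those assumptions, Pareto-optimality and strategyproofness make every single voter nominating. With anonymity and neutrality alone, no group of fewer than $n/2$ voters has to be.
\end{remark}

\subsection{Pareto-Optimality and Bottom-Ranked Alternatives}

We now show that Theorems~\ref{thm:smith} and~\ref{thm:pareto} cannot be merged. The reason is that Pareto-optimality greatly amplifies the $q$-bottom property.

\begin{lemma}\label{lem:amplify}
Let $f$ be a Pareto-optimal, strategyproof SCF with the $q$-bottom property. Consider a profile $R$, a group $C$ of $q$ voters, an alternative $y$, and a non-empty set $Z\subseteq A\setminus\{y\}$. Then $y\notin f(R)$ if both of the following hold.
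\begin{itemize}
\item[(i)] Each $j\in C$ ranks $y$ uniquely last or satisfies $Z\subseteq T_j(R)$ and $y\notin T_j(R)$.
\item[(ii)] For each $u\notin Z\cup\{y\}$ there is $z\in Z$ with $z\succsim_j u$ for all $j\in C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C'$ be the set of voters in $C$ who do not rank $y$ uniquely last. Let $C'$ report $Z,*,y$, and let $N\setminus C$ report $y,*$. Then $y$ is not selected, by the $q$-bottom property.

Now restore the preferences of the voters in $C'$ one at a time. We show that $y$ stays unselected. Just before the preferences of $j\in C'$ are restored, each $u\notin Z\cup\{y\}$ is Pareto-dominated by the alternative $z$ from (ii): all voters weakly prefer $z$ to $u$, and $j$ does so strictly. So the choice set is contained in $Z\subseteq T_j(R)$. By (SP2), it is contained in $T_j(R)$ afterwards and thus omits $y$.

Finally, $A\setminus\{y\}$ is the bottom class of the voters in $N\setminus C$. By (SP1), $y$ stays unselected when their preferences are restored.
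\end{proof}

For $Z=\{x\}$, the lemma says that $y$ is discarded whenever there are $q$ voters who all rank $x$, but not $y$, among their best alternatives.

\begin{theorem}\label{thm:imp}
If $m\geq5$ and $1\leq q\leq 4n/7$, no Pareto-optimal, strategyproof SCF has the $q$-bottom property.
\end{theorem}

\begin{proof}
Suppose that $f$ is such an SCF. If $q\leq n/2$, let $q$ voters report $a,*$ and let $q$ other voters report $b,*$. Lemma~\ref{lem:amplify} then excludes all alternatives. So we may assume that $e=2q-n\geq1$. The condition $q\leq4n/7$ is equivalent to $q\geq4e$. Fix a group $O$ of $n-q$ voters.

\medskip\noindent\textbf{Step 1.}
Let $a,b,c$ be distinct. We show that the choice set is contained in $\{a,b\}$ whenever $O$ reports $\{a,b,c\},*$ and a group $G\subseteq N\setminus O$ of $2e$ voters reports $\{a,b\},*$.

Split $G$ into groups $G_1$ and $G_2$ of size $e$, and let $J=N\setminus(O\cup G)$. Take two further alternatives $a'$ and $b'$, and consider the profile
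\[
\begin{array}{ll@{\qquad\qquad}ll}
O\colon & \{a,b,c\},* & G_1\colon & \{a,a'\},\{b,b'\},*,c\\[2pt]
J\colon & \{a',b'\},*,\{a,b\} & G_2\colon & \{b,b'\},\{a,a'\},*,c .
\end{array}
\]
The groups $G\cup J$, $O\cup G_1$, and $O\cup G_2$ each have $q$ members. We apply Lemma~\ref{lem:amplify} to each of them.
\begin{itemize}
\item With $C=G\cup J$ and $Z=\{a',b'\}$, it excludes $c$. Indeed, $G$ ranks $c$ uniquely last and $J$ has top class $Z$. Moreover, all voters in $C$ weakly prefer $b'$ to $b$, and they weakly prefer $a'$ to $a$ and to each alternative outside $\{a,b,c,a',b'\}$.
\item With $C=O\cup G_1$ and $Z=\{a\}$, it excludes each alternative outside $\{a,b,c,a'\}$.
\item With $C=O\cup G_2$ and $Z=\{b\}$, it excludes $a'$.
\end{itemize}
So the choice set is contained in $\{a,b\}$. By (SP2), this remains true when $G$ reports $\{a,b\},*$. Since $\{a,b\}$ is the bottom class of $J$, it then remains true for arbitrary reports of $J$ by (SP1).

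\medskip\noindent\textbf{Step 2.}
As $q\geq4e$, we can partition $N\setminus O$ into groups $H_a$ and $H_b$ with at least $2e$ members each. Consider the profile
\[
R\colon\qquad O\colon \{a,b,c\},*\qquad H_a\colon a,b,c,*\qquad H_b\colon b,a,c,* .
\]
Let $2e$ members of $H_a$ report $\{a,c\},*$ instead. By Step~1, with the roles of $b$ and $c$ exchanged, the choice set is then contained in $\{a,c\}$. Since $a$ Pareto-dominates $c$, it is $\{a\}$. Restoring the preferences of these voters gives $f(R)=\{a\}$ by (SP2). The symmetric argument for $H_b$ gives $f(R)=\{b\}$, a contradiction.
\end{proof}

We have $\lfloor n/2\rfloor+1\leq4n/7$ exactly for odd $n\geq7$ and even $n\geq14$. This gives the following consequence.

\begin{corollary}\label{cor:imp}
Let $m\geq5$, and let $n\geq13$ or $n\in\{7,9,11\}$. Every Pareto-optimal, strategyproof SCF sometimes selects an alternative that a majority ranks uniquely last. In particular, no such SCF satisfies the absolute Smith criterion.
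\end{corollary}

\begin{remark}
For $q>n/2$, each axiom of Theorem~\ref{thm:imp} is needed. For the majority game, $g_\W$ satisfies all axioms but Pareto-optimality, and $f_\W$ satisfies all but the $q$-bottom property. The SCF that selects all Pareto-optimal alternatives, except for one that at least $q$ voters rank uniquely last, satisfies all but strategyproofness.
\end{remark}

\section{Consequences for Randomized Social Choice}

A \emph{social decision scheme} (SDS) maps profiles to lotteries over $A$. As BBL observe, axioms for SCFs can be imposed on an SDS through the SCF that returns the support of its lottery. Strategyproofness then becomes $\mathit{DD}$-strategyproofness, and Pareto-optimality becomes ex post efficiency. Conversely, each SCF is the support of the SDS that randomizes uniformly over its choice set. Our results therefore translate directly.

\begin{corollary}
For all $m$ and $n$, there is an anonymous, neutral, and $\mathit{DD}$-strategyproof SDS that satisfies the absolute Smith criterion. There is also one that is ex post efficient and gives probability~$1$ to every absolute Condorcet winner.
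\end{corollary}

\begin{corollary}
If $m\geq5$ and $1\leq q\leq4n/7$, every ex post efficient, $\mathit{DD}$-strategyproof SDS sometimes gives positive probability to an alternative that at least $q$ voters rank uniquely last.
\end{corollary}

\section{Conclusion}

Kelly-strategyproofness is compatible with majority rule on the domain of weak preferences, provided that majorities are absolute. The Condorcet loser theorem of BBL holds up to the threshold $n/2$ and fails beyond it. Pareto-optimality and strategyproofness place no restriction on the decisive groups other than the trivial ones. On the other hand, with at least five alternatives and sufficiently many voters, a strategyproof SCF cannot both be Pareto-optimal and discard whatever a majority ranks last.

Theorems~\ref{thm:smith} and~\ref{thm:pareto} hold for all parameters, and Theorem~\ref{thm:threshold} covers the whole range of BBL's theorem. We have not determined whether the bounds $m\geq5$ and $q\leq4n/7$ in Theorem~\ref{thm:imp} are optimal. We also do not know whether $g_\W$ and $f_\W$ can be evaluated in polynomial time, or whether simpler SCFs have the same properties. Finally, BBL's question whether an anonymous, strategyproof SCF can be efficient with respect to stochastic dominance is not settled by our results.

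\end{document}
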